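\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\parindent0em
\parskip1em

\title{On the fibration theorem for varieties of Hilbert type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bary-Soroker, Fehm and Petersen showed that a variety is of Hilbert type if it admits a dominant morphism whose fibers over a non-thin set of rational points are of Hilbert type.
We give an elementary proof, valid over every field, in which Stein factorization is replaced by a comparison of coefficients in a polynomial identity $P=GH$.
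\end{abstract}

\section{Introduction}

A variety over a field $K$ is of Hilbert type if its rational points do not form a thin set (see Section~\ref{sec:background} for the definitions).
By Hilbert's irreducibility theorem, affine spaces over number fields have this property.
Colliot-Th\'el\`ene and Sansuc \cite{CTS}, motivated by the inverse Galois problem, extended this to connected reductive groups, and Serre \cite[p.~21]{Serre} asked whether the property passes to products.
Bary-Soroker, Fehm and Petersen answered his question by means of the following fibration theorem \cite[Theorem~1.1]{BFP}:

\begin{thm}\label{mainthm}
Let $f\colon X\to S$ be a dominant morphism of varieties over an arbitrary field $K$, and let $\Sigma$ consist of those $s\in S(K)$ whose fiber $f^{-1}(s)$ is a $K$-variety of Hilbert type.
If $\Sigma$ is not thin, then $X$ is of Hilbert type.
\end{thm}

The proof in \cite{BFP} first reduces to finite \'etale covers $Y\to X$ of normal varieties.
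It then quotes a consequence of Stein factorization due to Koll\'ar \cite[Lemma~9]{Kollar}: over an open part of $S$, the map $Y\to S$ is a morphism with geometrically irreducible fibers followed by a finite \'etale one.
The covers are then treated in two classes, according to the degree of the second morphism.
Luger \cite[Theorem~1.7]{Luger} extends the theorem to subsets of $X(K)$ by the same method.
Javanpeykar \cite{Jav} observes that the answer to Serre's question can also be derived from a lemma of Harpaz and Wittenberg \cite[Lemma~8.12]{HW}, which builds on \cite[Lemma~3.12]{Wit}.
For a survey of the subject see \cite{FJav}.

The point of this note is that geometric irreducibility of the fibers is more than one needs.
Irreducibility over $K$, outside a thin set of fibers, is enough, and it can be proved directly for every cover.
In characteristic zero the argument is as follows.
A cover $Y$ of $X$ is birational over $S$ to a hypersurface $P=0$ in $S\times\Aa^{n+1}$.
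The factorizations $P=GH$ are themselves parametrized by covers of $S$, so $P$ stays irreducible at all $s\in S(K)$ outside a thin set.
For such $s$, the fiber of $Y$ is still an irreducible cover of the fiber of $X$.
In positive characteristic one also applies a power of Frobenius.

This removes the reduction to normal varieties, Stein factorization, all results on geometric irreducibility in families, and the distinction between two classes of covers.
Beyond basic algebra we use only the two textbook facts stated in Section~\ref{sec:background}.
The devices involved are classical, and their origins are given in Remark~\ref{rem:credit}.

\section{Background}
\label{sec:background}

We keep the conventions of \cite{BFP}.
Throughout, $K$ is a field, and a {\em $K$-variety} is a geometrically integral separated $K$-scheme of finite type.
By a {\em cover} we mean a dominant morphism $p\colon Y\to X$ of $K$-varieties such that $K(Y)/K(X)$ is finite and separable of degree at least $2$.
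A subset of $X(K)$ is {\em thin} in $X$ if it lies in a finite union of sets $D(K)$, with $D\subsetneq X$ closed, and $p(Y(K))$, with $p\colon Y\to X$ a cover.
If $X(K)$ is not thin, $X$ is {\em of Hilbert type}.
We write $X_s$ for the scheme theoretic fiber of a morphism $X\to S$ at $s\in S(K)$.

The two facts that we quote are these:
\begin{enumerate}
\item[(A)] The image of a dominant morphism of $K$-varieties contains a nonempty open set (Chevalley, see \cite[1.8.4]{EGA}).
\item[(B)] A finitely generated field extension $L/F$ with no nonzero $F$-derivation $L\to L$ is finite and separable \cite[Ch.~VIII, Proposition~5.2]{Lang}.
\end{enumerate}

We recognize thin sets by a standard criterion, cf.~\cite[\S9.1]{SerreMW}, whose proof we include.

\begin{lemm}\label{lem:thin}
Let $\pi\colon W\to V$ be a morphism from an affine $K$-scheme of finite type to a $K$-variety.
Suppose that the residue field of every point of $W$ over the generic point of $V$ is finite and separable of degree at least $2$ over $K(V)$.
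Then $\pi(W(K))$ is thin in $V$.
\end{lemm}

\begin{proof}
Passing to the reduced irreducible components of the closure of $W(K)$, we may assume that $W$ is integral and $W(K)$ is dense.
Then $W$ is a $K$-variety.
Indeed, expanding a nonzero element of $\mathcal{O}(W)\otimes_K\bar K$ in a $K$-basis of $\bar K$ shows that its zeros in $W(K)$ lie in a proper closed subset of $W$, so a product of two nonzero elements cannot vanish on all of $W(K)$.
Hence $\pi$ is either not dominant or a cover.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

Fix a $K$-variety $S$ with function field $F$, and a nonempty affine open subscheme $S_0=\Spec A$.
For $s\in S_0(K)$, a subscript $s$ on an $A$-algebra, or on an element of one, denotes reduction modulo the maximal ideal of $s$.

\begin{lemm}\label{lem:factor}
Let $t=(t_1,\dots,t_n)$, $n\geq 0$, and $Z$ be variables.
Let $P\in A[t,Z]$ be monic in $Z$, and irreducible and separable in $F(t)[Z]$.
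Then the set of $s\in S_0(K)$ for which $P_s$ is reducible in $K[t,Z]$ is thin in $S$.
\end{lemm}

\begin{proof}
Let $d=\deg_Z P$ and let $e$ be the total degree of $P$. For $0<k<d$ put
\[
 G=Z^k+\sum_{i<k}G_i(t)Z^i,\qquad H=Z^{d-k}+\sum_{j<d-k}H_j(t)Z^j,
\]
where the $G_i$ and $H_j$ are polynomials of degree at most $e$ with indeterminate coefficients.
Comparing coefficients in $P=GH$ defines an affine $A$-scheme $W_k$ of finite type.
If $P_s$ is reducible, its factors have degree at most $e$ and can be taken monic in $Z$, so $s$ lifts to $W_k(K)$ for some $k$.
It remains to check that Lemma~\ref{lem:thin} applies to $W_k\to S$.

Let $L$ be the residue field of a point of $W_k$ over the generic point of $S$.
Then $P=GH$ in $L[t,Z]$, and the coefficients of $G$ and $H$ generate $L$ over $F$.
As $P$ is irreducible, $L\neq F$.
Applying an $F$-derivation $\delta$ of $L$ to all coefficients gives
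\[
 0=(\delta G)H+G(\delta H).
\]
As $P$ is separable, $G$ and $H$ are coprime in $L(t)[Z]$, so $G$ divides $\delta G$.
But $\deg_Z\delta G<k$, so $\delta G=0$, and then $\delta H=0$.
Thus $\delta=0$, and $L/F$ is finite and separable by~(B).
\end{proof}

We deduce that a thin set is thin in most fibers.

\begin{prop}\label{prop:fibers}
Let $f\colon X\to S$ be a dominant morphism of $K$-varieties and let $T\subseteq X(K)$ be thin.
Then for all $s\in S(K)$ outside a thin set, if $X_s$ is a $K$-variety, then $T\cap X_s(K)$ is thin in $X_s$.
\end{prop}

\begin{proof}
The assertion passes to subsets and finite unions.
It holds for $T=D(K)$ with $D\subsetneq X$ closed, because $D\cap X_s\neq X_s$ for $s\in f(X\smallsetminus D)$, and this image contains a nonempty open set by (A).
So let $T=p(Y(K))$ for a cover $p\colon Y\to X$.

{\em Equations for the cover.}
Let $t$ be a transcendence basis of $K(X)/F$, and let $z$ be a primitive element for the separable closure of $F(t)$ in $K(Y)$.
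Multiplying $z$ by a nonzero element of $A[t]$, we arrange that its minimal polynomial $P$ over $F(t)$ lies in $A[t,Z]$.
Since $K(Y)/F(t,z)$ is finite and purely inseparable, $K(Y)^q\subseteq F(t)[z]$ for some power $q$ of the characteristic ($q=1$ in characteristic zero).
The extension $K(Y)/K(X)(z)$ is both separable and purely inseparable, hence trivial.
So the minimal polynomial $Q$ of $z$ over $K(X)$ is separable of degree at least $2$.

Choose a nonempty affine open $U=\Spec B\subseteq f^{-1}(S_0)$ such that $B$ contains $t$, the coefficients of $Q$ and the inverse of its discriminant, and such that $z$ is regular on $p^{-1}(U)$.
The last condition can be met because the locus where $z$ is not regular has dimension less than $\dim X$.
The $q$-th powers of finitely many generators of the $K$-algebra $B$ lie in $A[t,z,1/h]$ for some nonzero $h\in A[t]$.
Replace $B$ by $B[1/h]$, and $U$ accordingly. Then the two subrings
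\[
 R=A[t,z,1/h]\cong A[t,Z,1/h]/(P),\qquad C=B[z]\cong B[Z]/(Q)
\]
of $K(Y)$ satisfy $C^q\subseteq R\subseteq C$, and $p^{-1}(U)\to U$ factors through $\Spec C$.

{\em Specialization.}
By (A) and Lemma~\ref{lem:factor}, for all $s\in S(K)$ outside a thin set we have $s\in f(U)$ and $P_s$ is irreducible.
Take such an $s$ for which $X_s$ is a $K$-variety, and let $\m\subset A$ be its ideal.
Then $\Spec B_s=U\cap X_s$ is nonempty, so $B_s$ is a domain with fraction field $K(X_s)$.
The free $B_s$-module $C_s$ embeds in its localization
\[
 E=K(X_s)[Z]/(Q_s).
\]
Since $Q_s$ has nonzero discriminant, $E$ is reduced, and so is $C_s$.

In fact $C_s$ is a domain.
If $a,b\in C$ and $ab\in\m C$, then taking $q$-th powers gives $a^qb^q\in\m R$.
The ring $R_s$ is a localization of the domain $K[t,Z]/(P_s)$, so one of the factors, say $a^q$, lies in $\m R\subseteq\m C$.
As $C_s$ is reduced, $a\in\m C$.

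Therefore $E$ is a field, separable of degree $\deg Q\geq 2$ over $K(X_s)$.
By Lemma~\ref{lem:thin}, the rational points of $\Spec C_s$ have thin image in $X_s$.
This image contains every point of $T\cap X_s(K)$ outside the proper closed subset $X_s\smallsetminus U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $X(K)$ is thin, then Proposition~\ref{prop:fibers} with $T=X(K)$ shows that $\Sigma$ is thin.
\end{proof}

As in \cite{BFP}, the answer to Serre's question follows.

\begin{coro}
The product of two $K$-varieties $X$ and $Y$ of Hilbert type is again of Hilbert type.
\end{coro}

\begin{proof}
Apply Theorem~\ref{mainthm} to the projection $X\times Y\to X$, for which $\Sigma=X(K)$.
\end{proof}

\begin{rema}\label{rem:credit}
We claim novelty for none of the statements above, only for this route to Theorem~\ref{mainthm}.
Proposition~\ref{prop:fibers} is the contrapositive of \cite[Theorem~1.7]{Luger} in our setting; compare also \cite[Lemma~8.12]{HW}.
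Lemma~\ref{lem:factor} is a form of the classical link between thin sets and irreducible specializations: see \cite[\S9.2]{SerreMW} for $n=0$, and \cite{BL} for a version over affine space with additional variables.
Treating the coefficients of the factors as unknowns goes back at least to Noether \cite{Noether}, and the computation with $\delta$ is the linear step in Hensel's lemma.
Together with the passage to a hypersurface, Noether's device underlies the usual proof that geometric irreducibility is a constructible property, cf.~\cite[\S9.7]{EGA}.
There it is applied over algebraically closed fields, to show that factorizations do not occur.
Here it is applied over $K$, to a polynomial that need not be absolutely irreducible, and the factorizations that do occur supply the thin set to be avoided in $S$.
\end{rema}

\end{document}
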